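\documentclass[10pt]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{example}[definition]{\sc Example}
\newtheorem{remark}[definition]{\sc Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LA}{\mathrm{LA}}
\newcommand{\MX}{\mathrm{MX}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Ainf}{\mathrm{A}_\infty}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\conv}{conv}

\title[A magical formula for the multiplihedra]{A magical formula for the multiplihedra and \\ the length of the tensor product of $\Ainf$-morphisms}
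\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Forcey--Loday multiplihedra carry exactly three operadic geometric diagonals compatible with the Tamari-type order, one of which is new.
We describe their cellular images by an explicit correction to the magical formula, and we determine their $f$-vectors in every dimension.
We deduce the asymptotic number of terms in the corresponding tensor products of $\Ainf$-morphisms: two of them have the same length in every arity, and the third is exponentially longer.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A universal formula for the tensor product of two $\Ainf$-algebras amounts to a coherent family of diagonals on the associahedra \cite{SU04,MS06,MTTV21}.
This case is well understood.
The faces of the diagonal are given by the \emph{magical formula}: they are the pairs $(F,G)$ such that $\tp F\leq \bt G$ in the Tamari order \cite[Theorem 2]{MTTV21}.
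They were counted by A. Bostan, F. Chyzak and V. Pilaud \cite{BCP}, extending F. Chapoton's enumeration of Tamari intervals \cite{Cha06}.

For $\Ainf$-morphisms, the relevant polytopes are the multiplihedra.
After the chain-level construction of S. Saneblidze and R. Umble \cite{SU04}, G. Laplante-Anfossi and T. Mazuir obtained an operadic diagonal $\triangle^{\LA}$ on their Forcey--Loday realizations \cite[Theorem 1]{LAM23}.
They showed that the magical formula fails for it, described its image by exponentially many conditions \cite[Theorem 2]{LAM23}, and counted its vertices and top-dimensional faces up to dimension $6$.
B. Delcroix-Oger, G. Laplante-Anfossi, V. Pilaud and K. Stoeckl \cite{DLPS} then classified the operadic geometric diagonals of the permutahedra, characterized their faces in terms of paths and circuits, and enumerated them.
For the multiplihedra, they obtained a second geometric diagonal $\triangle^{\SU}$, which realizes that of \cite{SU04}, and they observed that its faces are not in bijection with those of $\triangle^{\LA}$.
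Their enumeration relies on hyperplane arrangements and does not cover the multiplihedra.

In this paper, we prove the following results.
\begin{enumerate}
\item The multiplihedra have exactly three operadic geometric diagonals compatible with the Tamari-type order: $\triangle^{\LA}$, $\triangle^{\SU}$ and a new \emph{mixed} diagonal $\triangle^{\MX}$ (Theorem~\ref{thm:three}). This corrects the count of two stated in \cite[Theorem 7.8]{DLPS}, see Remark~\ref{rem:DLPS}.
\item The image of $\triangle^{\LA}$ consists of the pairs which satisfy the magical formula and avoid one explicit configuration. The other two diagonals have similar descriptions (Theorem~\ref{thm:formula}).
\item The $f$-vectors of the three diagonals have algebraic generating functions, given by explicit equations. Those of $\triangle^{\MX}$ and $\triangle^{\SU}$ coincide (Theorem~\ref{thm:count}).
\item In arity $n$, each of the three tensor products has $\sim c\,\mu^n n^{-5/2}$ terms, with $\mu_{\MX}=\mu_{\SU}<\mu_{\LA}$ (Theorem~\ref{thm:length}).
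\end{enumerate}
In particular, $\triangle^{\MX}$ and $\triangle^{\SU}$ give the shortest of these tensor products in all large arities.
We do not prove that they are optimal among non-geometric diagonals, see Section~\ref{ss:problem}.

Following \cite{FS97,DLPS}, we view a diagonal as the overlay of the normal fan and one of its translates.
We extend Chapoton's decomposition of Tamari intervals to the cells of this overlay, and we solve the resulting equations by the kernel method.
A symmetry of Chapoton's equation, exchanging the catalytic variable with the unknown series, then eliminates the catalytic variable.

\subsection*{Layout}
The classification occupies Section~\ref{sec:I} and the cellular formula Section~\ref{sec:II}.
We count faces in Section~\ref{sec:III} and compare the tensor products in Section~\ref{sec:IV}.

\subsection*{Conventions}
We follow the notation of \cite{LAM23}, so that $\J_{n+1}\subset\RR^n$ has dimension $n$.
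The elements of $[n]=\{1,\ldots,n\}$ are called \emph{nodes}: they label the vertices of a binary tree from left to right.

\section{Operadic diagonals of the multiplihedra}\label{sec:I}

We first translate the image of a geometric diagonal into systems of linear inequalities.
We then show that an operadic family is determined by one choice in dimension $3$ and one in dimension $4$.

\subsection{2-colored nestings and normal cones}

A \emph{nesting} $\N$ of $[n]$ is a set of non-empty intervals, called \emph{nests}, which contains $[n]$ and in which any two nests are either comparable, or disjoint and non-adjacent.
It is \emph{2-colored} if each nest is blue, purple or red, and every nest strictly contained in a non-red nest is blue.
We write $N_i$ for the smallest nest containing the node $i$.
The 2-colored nestings label the faces of $\J_{n+1}$, and the uncolored ones label the faces of the associahedron \cite[Section 3.1]{LAM23}.
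In both cases, $\dim\N$ is $n$ minus the number of non-purple nests.

To $x\in\RR^n$ we attach the 2-colored nesting $\N(x)$ in which $N_i$ is the largest interval containing $i$ on which $x\leq x_i$. This nest is blue, purple or red according as $x_i$ is negative, zero or positive.
Thus $\N(x)=\N$ if and only if the $x_i$ have the prescribed signs and
\begin{equation}\label{eq:cone}
x_i\leq x_j \ \text{ whenever } i\in N_j, \quad\text{with equality exactly when } N_i=N_j \ .
\end{equation}

A vector $v$ \emph{positively orients} a polytope $P$ if it is perpendicular to no edge of $P\cap(2z-P)$, for any $z\in P$.
The \emph{geometric diagonal} $\triangle_v:P\to P\times P$ then sends $z$ to the minimizer and the maximizer of $v$ on $P\cap(2z-P)$.
We denote by $\Ima\triangle_v$ the set of pairs of faces whose product lies in its image.

\begin{proposition}\label{prop:dual}
If $v$ positively orients a Forcey--Loday multiplihedron $\J_\omega\subset\RR^n$, of any weight $\omega$, then
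\[ \Ima\triangle_v=\{(\N(x),\N(x+v)) \mid x\in\RR^n\} \ . \]
\end{proposition}

\begin{proof}
Maximizing a generic linear form on each summand shows that
\[ \sum_{1\leq a<b\leq n+1}\omega_a\omega_b\conv\{e_i,2e_i \mid a\leq i<b\} \]
has the same vertices as $\J_\omega$ \cite[Section 1.2]{LAM23}.
The face of this sum which maximizes $x$ records, for every interval, the sign of the maximum of $x$ and the nodes where it is reached.
This is the datum of $\N(x)$, so the relatively open normal cones of $\J_\omega$ are the fibers of $x\mapsto\N(x)$.

The rest is the displacement rule of \cite{FS97}.
Let $p,q$ be relatively interior to faces $F,G$.
Then $(p,q)$ is in the image of $\triangle_v$ if and only if $v$ lies in the normal cone of $\J_\omega\cap(p+q-\J_\omega)$ at $q$, which is the difference of the normal cones of $G$ and $F$.
Being perpendicular to no edge, $v$ then lies in the interior of this cone, that is, in the difference of the two relative interiors.
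\end{proof}

\subsection{Three types of orientation vectors}

The edges of $\J_{n+1}$, oriented by the Tamari-type order, have directions $e_i$ and $e_i-e_j$ for $i<j$.
Hence $v$ induces this order if and only if $v_1>\cdots>v_n>0$.

\begin{definition}[Types]
A vector $v\in\RR^n$ is of \emph{type} $\LA$, $\MX$ or $\SU$ if, for every non-zero $c\in\{0,\pm1\}^n$, the number $\langle c,v\rangle$ has the sign of the first non-zero term of the corresponding sequence:
\[ \LA : (c_1,\ldots,c_n) \ , \qquad \MX : \big(\textstyle\sum_i c_i,\, c_1,\ldots,c_n\big) \ , \qquad \SU : \big(\textstyle\sum_i c_i,\, -c_n,\ldots,-c_1\big) \ . \]
\end{definition}

Examples are respectively $v_i=3^{-i}$, $v_i=\lambda+3^{-i}$ and $v_i=\lambda-3^{i-n-1}$, for any $\lambda\geq1$.
These vectors positively orient $\J_\omega$, because the edges of $\J_\omega\cap(2z-\J_\omega)$ have directions in $\{0,\pm1\}^n$ \cite[proof of Proposition 2.7]{LAM23}.
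The good orientation vectors of \cite{LAM23} are of type $\LA$, and type $\SU$ gives the second diagonal of \cite{DLPS}.

\begin{lemma}\label{lem:signs}
Consider a system of weak and strict inequalities between the quantities $0,x_1,\ldots,x_n,y_1,\ldots,y_n$, where $y=x+v$.
Its solvability depends only on the signs of the numbers $\langle c,v\rangle$ for $c\in\{0,\pm1\}^n$.
If it is solvable, every finite endpoint of the range of $y_j$ is one of these numbers.
\end{lemma}

\begin{proof}
This is a system of difference constraints, on a graph whose only arcs of non-zero length join $x_i$ and $y_i$ and have length $\pm v_i$.
Solvability is decided by the signs of the lengths of the simple cycles, and optimal bounds are lengths of simple paths.
In these lengths each $v_i$ has coefficient $0$ or $\pm1$.
\end{proof}

A geometric diagonal is a section of the midpoint map, so it is determined by its image.
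Each type therefore defines a single diagonal in each dimension, denoted by $\triangle^{\LA}$, $\triangle^{\MX}$ or $\triangle^{\SU}$.

\subsection{Classification}

Each facet of $\J_{n+1}$ is identified, by a permutation $\Theta$ of the coordinates, with a product of weighted multiplihedra and one weighted associahedron \cite[Proposition 1.10]{LAM23}.
All decreasing vectors give the diagonal of \cite{MTTV21} on the associahedra.

\begin{definition}[Operadic diagonal]
Let $v^{(n)}\in\RR^n$, $n\geq1$, be vectors which positively orient the multiplihedra and induce the Tamari-type order.
The family of diagonals $\triangle_{v^{(n)}}$ is \emph{operadic} if it commutes with the maps $\Theta$.
\end{definition}

This is the property from which the operadic bimodule structure and the tensor product of $\Ainf$-morphisms are derived in \cite[Sections 2.5 and 4.2]{LAM23}.

\begin{theorem}\label{thm:three}
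There are exactly three operadic diagonals of the multiplihedra, namely $\triangle^{\LA}$, $\triangle^{\MX}$ and $\triangle^{\SU}$.
\end{theorem}

\begin{proof}
If $z$ lies in a face $F$ of $P$, then $P\cap(2z-P)=F\cap(2z-F)$.
The restriction of $\triangle_v$ to a facet is thus the product of the diagonals induced by the corresponding subsequences of $v$.
Each type is stable under taking subsequences, so the three families are operadic.

For $v$ positive and decreasing, and $y=x+v$, consider the two pairs of nestings defined by
\begin{align}
& x_2<x_1<x_3<0 \ , && 0<y_2<y_1<y_3 && (n=3) \ , \label{eq:test1}\\
& x_2<x_1<x_3<x_4<0 \ , && y_4<0<y_2<y_1<y_3 && (n=4) \ . \label{eq:test2}
\end{align}
System \eqref{eq:test1} implies $v_1-v_2<y_1<y_3<v_3$.
Conversely, if $v_1-v_2<v_3$, it is solved by $y=(\epsilon,v_1-v_2+2\epsilon,v_3-\epsilon)$ for small $\epsilon>0$.
Likewise \eqref{eq:test2} is solvable if and only if $v_1-v_2<v_3-v_4$, a solution being $y=(\epsilon,v_1-v_2+2\epsilon,v_3-v_4-2\epsilon,-\epsilon)$.
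Hence $\triangle^{\LA}$ contains neither pair, $\triangle^{\MX}$ only the first, and $\triangle^{\SU}$ both. The three families are distinct.

Now take any operadic family, fix $n$, and put $m=2n+4$ and $v=v^{(m)}$.
Deleting one coordinate is the restriction to a facet.
By iteration, every subsequence of $v$ of length $l$ induces the same diagonal as $v^{(l)}$.
Using \eqref{eq:test1} and \eqref{eq:test2}, we see that one of the following holds for all increasing tuples of indices.
\begin{enumerate}
\item $v_a-v_b\geq v_c$. Then $v_a\geq2v_{a+2}$, and $(v_1,v_3,\ldots,v_{2n-1})$ is of type $\LA$.
\item $v_a-v_b<v_c$ and $v_a-v_b\geq v_c-v_d$. Put $w_i=v_i-v_m$. Taking $d=m$ gives $w_a\geq2w_{a+2}$, and $v_m>v_1-v_2\geq w_3$. So $(v_5,v_7,\ldots,v_{2n+3})$ is of type $\MX$.
\item $v_a-v_b<v_c-v_d$. Put $w_i=v_1-v_i$. Taking $a=1$ gives $w_{b+2}>2w_b$ for $b\geq2$, and $v_1>w_m$. So $(v_2,v_4,\ldots,v_{2n})$ is of type $\SU$.
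\end{enumerate}
Which case occurs depends only on $v^{(3)}$ and $v^{(4)}$, and not on $n$.
\end{proof}

\begin{remark}\label{rem:DLPS}
Theorem~\ref{thm:three} does not affect the classification of the operadic diagonals of the permutahedra in \cite{DLPS}.
The mixed diagonal simply does not come from one of them.
When the multiplihedron is seen as a generalized permutahedron in $\RR^{n+1}$, its last coordinate is kept by every multiplihedral factor of every facet, and it may therefore obey a rule of its own.
\end{remark}

\section{Cellular formula for the diagonals}\label{sec:II}

We decompose recursively the pairs $(\N(x),\N(x+v))$.
This yields the corrected magical formula at the end of this section, and the functional equations of the next one.

\subsection{Cells and grafting}

We always write $y=x+v$.
It will be useful to record only part of the colors.

\begin{definition}[Cell]
A pair $(\N,\N')$ of nestings of $[n]$ is of \emph{kind} $\varnothing$, $x$, $y$ or $xy$ according as neither nesting, only $\N$, only $\N'$, or both are 2-colored.
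Its \emph{dimension} is $\dim\N+\dim\N'$.
It is a \emph{cell} for $v$ if it is obtained from $(\N(x),\N(y))$, for some point $x$, by forgetting the appropriate colors.
The empty pair is a cell of dimension $0$.
\end{definition}

We draw an arrow $i\to j$ when $i\in N_j\cup N'_j$.
A node is \emph{free} if no path, of length $\geq0$, leads from it to a node $j$ such that $N_j$ or $N'_j$ is blue or purple.
By \eqref{eq:cone}, the coordinates of the non-free nodes are bounded above on the points of a cell, while those of the free nodes can be increased simultaneously by any amount.
We call a cell \emph{bounded} if it has no free node, that is, if its points are bounded above.

The \emph{restriction} of a pair to $I\subset[n]$ has nests $N_i\cap I$ and $N'_i\cap I$ for $i\in I$, with the same colors.
The restriction of a cell to an interval is a cell for the restricted vector.
Suppose now that no arrow leaves a subset $U$, and call \emph{gaps} the $|U|+1$ possibly empty intervals of its complement.
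The nests of a node in a gap stay in that gap, and the nodes adjacent to a nest of a node in $U$ lie in $U$.
The pair is therefore recovered from its restrictions to $U$ and to the gaps, by grafting the corresponding trees, and dimensions add up.
If the pair is a cell, so are these restrictions.
Conversely, if both $x$ and $y$ are larger on $U$ than on its complement, then their pair is the graft of the pairs of their restrictions.

\emph{Until Section~\ref{ss:formula}, we take $v_i=3^{-i}$.}
By Lemma~\ref{lem:signs}, all vectors of type $\LA$ have the same cells, of each kind.

\begin{lemma}\label{lem:free}
Grafting is a dimension-preserving bijection between the cells of a given kind and the data of a subset $U$, a cell of kind $\varnothing$ on $U$, and a bounded cell of the given kind on each gap.
\end{lemma}

\begin{proof}
Given a cell, let $U$ be its set of free nodes.
No arrow leaves $U$, and all the colors on $U$ are red.
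A path witnessing that a node is not free stays in its gap, so the gaps carry bounded cells.
Conversely, choose a point in each of the given cells and translate the one on $U$ far upwards.
This realizes the graft, whose set of free nodes is $U$.
\end{proof}

\subsection{Decomposition of cells}

\begin{definition}[Spine, hook]
The \emph{spine} of a pair is the chain of nests of $\N$ which contain the first node.
A non-empty pair is \emph{positive} if the largest nest of $\N'$ is red or uncolored.
It is a \emph{hook} if the first node is the only node $i$ for which $N'_i$ is this largest nest.
\end{definition}

On a point of a cell, the maxima of $x$ on the nests of the spine form an increasing sequence, the \emph{spine values}.
A positive hook is determined by its restriction to $[2,n]$ and by the \emph{position} of $x_1$, that is, its comparison with the spine values of this restriction, and with $0$ if $\N$ is colored.

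\begin{lemma}\label{lem:hook}
A positive hook is a cell if and only if its restriction to $[2,n]$ is a cell.
\end{lemma}

\begin{proof}
Choose a point of the restriction, and then $x_1$ in the required position.
Increasing $v_1$ does not change the type of $v$, and it makes $y_1$ larger than $0,y_2,\ldots,y_n$.
The converse is clear.
\end{proof}

For a non-empty cell $L$, we denote by $Y(L)$ the interval of values taken by $\max y$ on its points.
If $L$ is positive, then $\sup Y(L)>0$.
This is clear if $\N'$ is colored or if some $x_i\geq0$. Otherwise we translate $x$ until its maximum is close to $0$.

\begin{definition}[Low cell, lifted node]
A cell $L$ is \emph{low} if it is empty or if $\inf Y(L)\leq0$.
A node $i$ of a pair is \emph{lifted} if $N_i$ is purple or red, or if $N_i$ contains a node $j>i$ such that $N'_j$ is purple or red.
\end{definition}

\begin{lemma}\label{lem:low}
A cell is low if and only if it has no lifted node.
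The low cells of kind $y$, as well as those of kind $xy$, are in bijection with the data of
\begin{enumerate}
\item nodes $p_1<\cdots<p_m$, where $m\geq0$, and a 2-colored nesting of them without blue nests,
\item a cell of kind $\varnothing$ on $[1,p_1-1]$ and a hook cell of kind $\varnothing$ on each $[p_l,p_{l+1}-1]$, where $p_{m+1}=n+1$.
\end{enumerate}
Dimensions add up, and the spine is the concatenation of the spines in \emph{(2)}.
\end{lemma}

\begin{proof}
If $i$ is lifted, then $x_i\geq0$, or $x_i\geq x_j\geq-v_j$ for some $j>i$. In both cases
\begin{equation}\label{eq:lifted}
y_i\geq 2\cdot3^{-i-1} \ ,
\end{equation}
and the cell is not low.
Suppose that no node is lifted, so that $\N$ is blue or uncolored.
If $\N'$ is uncolored, we may translate downwards, and the cell is low.

Otherwise, let $p_1<\cdots<p_m$ be the nodes where $y\geq0$.
No $N_i$ with $i<p_l$ contains $p_l$, so $x_{p_l}>x_i$ for all $i<p_l$.
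Hence $\N$ is determined by its restrictions to the intervals in (2), and their spines concatenate.
The nesting $\N'$ is determined by the same restrictions and by the nesting of $(y_{p_1},\ldots,y_{p_m})$.
Counting nests shows that dimensions add up.

Conversely, take any data (1) and (2).
Translate points of the cells in (2) so that $y$ vanishes at the $p_l$ and is negative elsewhere.
Then raise the hooks by arbitrarily small non-negative amounts realizing (1).
Since $v$ is positive and decreasing, we get $x<0$ and $x_{p_l}>x_i$ for all $i<p_l$.
The data thus come from a cell, and this cell is low.
\end{proof}

Given a positive pair, let $r$ be the last node such that $N'_r=[n]$.
Let $L$ and $H$ be its restrictions to $[1,r-1]$ and $[r,n]$, so that $H$ is a positive hook.
We put $\epsilon=1$ if $N'_i=[n]$ for some $i<r$, and $\epsilon=0$ otherwise.

\begin{proposition}\label{prop:glue}
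This defines a bijection between positive cells and triples $(L,H,\epsilon)$, where $L$ is a cell, $H$ is a positive hook cell, $\epsilon\in\{0,1\}$, and
\begin{enumerate}
\item if $H$ is bounded, then $L$ is low,
\item if $\epsilon=1$, then $L$ is positive.
\end{enumerate}
The cell has dimension $\dim L+\dim H+\epsilon$, and its spine is the concatenation of those of $L$ and $H$.
It is bounded if and only if $H$ is bounded, or $\epsilon=1$ and $L$ is bounded.
\end{proposition}

\begin{proof}
For $i<r$, the inequality $y_i\leq y_r$ forces $x_i<x_r$, so $r\notin N_i$.
Any pair with this last property is determined by its triple, and has the stated dimension and spine.
The case where $L$ is empty is clear.
Otherwise, a triple comes from a cell if and only if there are $a\in Y(L)$ and $b\in Y(H)$ with $a<b$ when $\epsilon=0$, or with $a=b$ when $\epsilon=1$.

Put $\delta=3^{1-r}$.
By Lemma~\ref{lem:signs}, the finite endpoints of $Y(L)$ are multiples of $\delta$, and those of $Y(H)$ have absolute value less than $\delta/2$.
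Since $\sup Y(H)>0$, Condition (1) is equivalent to $\inf Y(L)<\sup Y(H)$, and also to $\inf Y(L)\leq\sup Y(H)$.
This settles the case $\epsilon=0$, and shows that (1) is necessary for $\epsilon=1$.
So is (2), by comparing colors.
If both hold, we also have $\inf Y(H)<\delta\leq\sup Y(L)$, and the two intervals meet.
The last assertion follows, since a cell is bounded exactly when $y_r$ is bounded above.
\end{proof}

\subsection{The corrected magical formula}\label{ss:formula}

\begin{definition}[Obstruction]
A node $r$ of a pair is \emph{anchored} if it is not free in the restriction of the pair to $[r,n]$.
An \emph{obstruction} consists of an anchored node $r$ and a lifted node $i<r$ which belongs to $N'_r$.
\end{definition}

The two \emph{halves} of a pair of kind $xy$ are the pairs of kinds $x$ and $y$ obtained from it by forgetting colors.
Such a pair is \emph{separated} if no path leads from a node $i$ with $N_i$ not blue to a node $j$ with $N'_j$ not red.
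The \emph{mirror} of a pair is obtained by exchanging $\N$ with $\N'$ and reversing the order of the nodes.

\begin{lemma}\label{lem:far}
A pair of kind $xy$ lies in $\Ima\triangle^{\MX}$, respectively in $\Ima\triangle^{\SU}$, if and only if it is separated and its two halves are cells for $w_i=3^{-i}$, respectively for $w_i=-3^{i-n-1}$.
Grafting is a dimension-preserving bijection between these pairs and the data of a subset $U$, a cell of kind $x$ on $U$, and a bounded cell of kind $y$ on each gap, for the restrictions of $w$.
\end{lemma}

\begin{proof}
Take $v_i=\lambda+w_i$. By Lemma~\ref{lem:signs}, we may choose $\lambda$ as large as we wish.
The halves of a cell for $v$ are cells for $w$, because uncolored nestings are invariant under translation.
Along a simple path from $i$ to $j$, the difference $y_i-y_j$ is bounded above independently of $\lambda$.
So $y_j\leq0$ forces $x_i<0$, and cells for $v$ are separated.

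Consider now a separated pair whose halves are cells.
Let $U$ be the set of nodes from which no path leads to a node $j$ with $N'_j$ not red.
No arrow leaves $U$, the nesting $\N'$ is red on $U$, and $\N$ is blue on the gaps.
As in Lemma~\ref{lem:free}, the pair is the graft of data of the stated form.

Finally, given such data, choose $x$ on $U$ and $y$ on the gaps realizing them.
When $\lambda\to\infty$, we have $y\to+\infty$ on $U$ and $x\to-\infty$ on the gaps.
The graft is thus a cell for $v$, and the previous construction recovers $U$ from it.
\end{proof}

The substitution $(x_i,y_i)\mapsto(y_{n+1-i},x_{n+1-i})$ exchanges the two vectors $w$ of this lemma.
The mirror therefore exchanges their cells. It swaps the kinds $x$ and $y$, and it preserves dimension and boundedness.

\begin{theorem}\label{thm:formula}
For two 2-colored nestings $\N$ and $\N'$ of $[n]$, we have
\[ (\N,\N')\in\Ima\triangle^{\LA} \iff \tp\N\leq\bt\N' \ \text{ and } (\N,\N') \text{ has no obstruction.} \]
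The pair lies in $\Ima\triangle^{\MX}$, respectively in $\Ima\triangle^{\SU}$, if and only if $\tp\N\leq\bt\N'$, it is separated, and its two halves, respectively their mirrors, have no obstruction.
\end{theorem}

\begin{proof}
The condition $\tp\N\leq\bt\N'$ holds on the image of every geometric diagonal \cite[Proposition 1.17]{LA22}.
We claim that it implies:
\begin{itemize}
\item[(a)] if $i<j$ and $i\in N'_j$, then $j\notin N_i$,
\item[(b)] if $N_i$ is not blue, then $N'_i$ is red.
\end{itemize}
Write $\N=\N(p)$ and $\N'=\N(q)$. For small $\eta>0$, we have $\tp\N=\N(p+\eta v)$ and $\bt\N'=\N(q-\eta v)$.
Going up in the Tamari-type order, the set of red nodes grows, and the set of pairs $i<j$ with $i\in N_j$ shrinks.
The first fact gives (b).
If $i<j$ and $i\in N'_j$, the same relation holds in $\bt\N'$, hence in $\tp\N$. So $p_i<p_j$, which gives (a).

Condition (a) is invariant under the mirror.
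By Lemma~\ref{lem:far}, it is then enough to prove the following for $v_i=3^{-i}$:
\emph{a pair of any kind which satisfies \emph{(a)}, and also \emph{(b)} if its kind is $xy$, is a cell if and only if it has no obstruction.}

If $r$ is anchored in a cell, Lemma~\ref{lem:signs} applied to $[r,n]$ gives $y_r\leq v_r+\cdots+v_n<2\cdot3^{-r}$.
By \eqref{eq:lifted}, every lifted node $i<r$ has $y_i>y_r$, so $i\notin N'_r$.
Cells thus have no obstruction.

We prove the converse by induction on $n$, treating the kind $\varnothing$ first.
If the pair is not positive, then $\N'$ has no red nest, and $\N$ is blue or uncolored.
It is realized by translating a point of the underlying cell of kind $\varnothing$ until $\max y$ is zero or negative, as required.
If the pair is positive, it is determined by its triple $(L,H,\epsilon)$ because of (a).
Our hypotheses are inherited by restrictions to intervals, so $L$ is a cell, and so is $H$ by Lemma~\ref{lem:hook}.
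If $H$ is bounded, then $r$ is anchored, so $L$ has no lifted node and is low by Lemma~\ref{lem:low}.
If $\epsilon=1$, then $L$ is positive.
We conclude by Proposition~\ref{prop:glue}.
\end{proof}

\begin{example}
Let $\N$ consist of the blue nest $\{1,2\}$ and the purple nest $\{1,2,3\}$.
Let $\N'$ consist of the purple nest $\{2\}$ and the red nests $\{1,2\}$ and $\{1,2,3\}$.
The node $1$ is lifted, the node $3$ is anchored, and $1\in N'_3$.
This is the first of the four counterexamples to the magical formula listed in \cite[Section 3.3]{LAM23}.
\end{example}

\section{Enumeration of the faces of the diagonals}\label{sec:III}

We express the $f$-vectors of the three diagonals in terms of those of the diagonal of the associahedra.
We first state the result, and then derive and solve the functional equations.

\subsection{The generating functions}

We give the weight $z^nt^k$ to a cell with $n$ nodes and of dimension $k$, and we put $\tau=1+t$.
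The cells of kind $\varnothing$ are the faces of the diagonal of the associahedra.
By \cite[Theorem 2]{BCP}, their generating function is the algebraic series
\[ T(z)=1+\sum_{n\geq1}\sum_{k=0}^{n-1}\frac{2}{(3n+1)(3n+2)}\binom{n-1}{k}\binom{4n+1-k}{n+1}z^nt^k \ . \]
We define three algebraic power series in $u-1$, with coefficients in $\QQ(t)$, by
\[ h(u)=\frac{u-1}{u+t} \ , \qquad \psi(u)=1+h(u)\,\psi(u)\big(\psi(u)+t\big) \ , \qquad Q(u)=\frac{\psi(u)+t}{u+t}=1+\frac{(u-1)^2}{\tau}+\cdots \ . \]

\begin{theorem}\label{thm:count}
Let $f_{n,k}$ be the number of $k$-dimensional faces in the image of an operadic diagonal of $\J_n$.
Then
\[ \sum_{n\geq1}\sum_{k\geq 0} f_{n,k}\,z^nt^k=Z\,T(Z) \ , \]
where $Z$ is the following algebraic series.
\begin{enumerate}
\item For $\triangle^{\MX}$ and $\triangle^{\SU}$, we have $Z=A(A(z))$, where $A$ is the only series other than $z$ in $z+z^2\QQ(t)[[z]]$ such that
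\begin{equation}\label{eq:A}
T(A)=T(z)\,Q(A/z) \ .
\end{equation}
\item For $\triangle^{\LA}$, we have $Z=z\beta\gamma$, where $\{\beta,\gamma\}$ is the only pair of series in $1+\tau z+z^2\QQ(t)[[z]]$ such that
\begin{equation}\label{eq:LA}
T(Z)=T(z)\,Q(\beta)\,Q(\gamma) \ , \qquad (\beta-1)(\gamma-1)=Z\big((\beta+t)(\gamma+t)-\tau^2T(z)\big) \ .
\end{equation}
\end{enumerate}
\end{theorem}

Table~\ref{table} shows the first values. Its two $\LA$ rows agree with the computations of \cite[Section 3.2]{LAM23}.

\begin{table}[h]
\begin{tabular}{c|c|rrrrrrr}
Faces & Diagonal & $\J_1$ & $\J_2$ & $\J_3$ & $\J_4$ & $\J_5$ & $\J_6$ & $\J_7$ \\ \hline
top-dimensional & $\LA$ & 1 & 2 & 8 & 42 & 254 & 1678 & 11790 \\
 & $\MX$, $\SU$ & 1 & 2 & 8 & 42 & 254 & 1676 & 11738 \\ \hline
vertices & $\LA$ & 1 & 3 & 17 & 122 & 992 & 8721 & 80920 \\
 & $\MX$, $\SU$ & 1 & 3 & 17 & 122 & 992 & 8719 & 80846
\end{tabular}
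\medskip
\caption{Numbers of faces of the three operadic diagonals.}\label{table}
\end{table}

\subsection{Functional equations}

From now on, cells are taken for a vector of type $\LA$.

\subsubsection{Uncolored cells}
Let $T(z,u)$ and $G(z,u)$ count the cells and the hook cells of kind $\varnothing$, with $u$ marking the nests of the spine, and put $E(z,u)=\tau T(z,u)-t$.
In a hook, either $x_1$ is below exactly $l\geq0$ spine values and equal to none, which contributes $u^{l+1}$, or it equals the $l$-th largest one, which contributes $tu^l$.
Lemma~\ref{lem:hook} and Proposition~\ref{prop:glue} thus give
\[ G(z,u)=zu\,\frac{(u+t)T(z,u)-\tau T(z)}{u-1} \ , \qquad T(z,u)=1+G(z,u)E(z,u) \ . \]
This is the decomposition of \cite{Cha06,BCP}. Omitting the arguments $(z,u)$, we deduce
\begin{equation}\label{eq:E}
E=1+\tau GE \ , \qquad \frac{T}{1-tG}=E \ , \qquad \frac{G}{1-tG}=h(E) \ .
\end{equation}
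The first identity says that $(u,e)=(u,E(z,u))$ lies on the curve
\begin{equation}\label{eq:curve}
\C_z \ : \quad (u-1)(e-1)=zue\big((u+t)(e+t)-\tau^2T(z)\big) \ .
\end{equation}
We will use two properties of $\C_z$. It is symmetric in $u$ and $e$, and its two roots in $e$ have product $h(u)/(zu)$.

\subsubsection{Low cells}
Fix one of the kinds $x$, $y$, $xy$.
Let $B^0(u)$ count the non-positive cells, including the empty one.
Let $\Lambda(u)$ count the low cells, with an extra factor $\tau$ for the positive ones.

\begin{lemma}\label{lem:Lambda}
For the kind $x$, we have $B^0=1$ and $\Lambda=E$.
For the kinds $y$ and $xy$, we have $B^0=E$ and $\Lambda=E\,\psi(E)$.
\end{lemma}

\begin{proof}
For the kind $x$, every non-empty cell is positive, and the low cells are the cells of kind $\varnothing$ with $\N$ colored in blue. So $\Lambda=1+\tau(T-1)=E$.

For the other two kinds, a non-empty non-positive cell is a cell of kind $\varnothing$ together with a color, blue or purple, for the largest nest of $\N'$. So $B^0=E$.
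Let $S(g)$ count uncolored nestings, with $g$ marking the nodes.
Cutting at the last maximum gives $S=1+gS(\tau S-t)$, whence $\tau S(h(u))-t=\psi(u)$.
A 2-colored nesting without blue nests is a nesting of its red nodes, with one purple nest in each non-empty gap.
By Lemma~\ref{lem:low} and \eqref{eq:E}, the low cells are counted by
\[ \frac{T}{1-tG}\,S\Big(\frac{G}{1-tG}\Big)=E\,S(h(E)) \ . \]
All non-positive cells are low, so $\Lambda=\tau E\,S(h(E))-tE=E\,\psi(E)$.
\end{proof}

\subsubsection{Bounded cells}
Let $B(a,b)$ count the bounded cells of the chosen kind, where $a$ marks the red or uncolored nests of the spine and $b$ marks the blue ones.
We put $Z=zB(1,1)$, and write $Z_x$, $Z_y$, $Z_{xy}$ when the kind matters.

\begin{proposition}\label{prop:kernel}
For each kind, there is a series $\beta\in1+\tau z+z^2\QQ(t)[[z]]$ such that, with $\gamma=E(z,\beta)$,
\[
\begin{array}{lll}
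\text{kind } x : & \quad Z=z\beta \ , & \quad h(\beta)=z\beta\gamma\,E(Z,\psi(\beta)) \ , \\[2pt]
\text{kind } y : & \quad Z=z\gamma \ , & \quad h(\beta)=z\beta\gamma\,\psi(\gamma)\,E(Z,\beta) \ , \\[2pt]
\text{kind } xy : & \quad Z=z\beta\gamma \ , & \quad h(\beta)=z\beta\gamma\,\psi(\gamma)\,E(Z,\psi(\beta)) \ .
\end{array}
\]
\end{proposition}

\begin{proof}
We begin with the kinds $x$ and $xy$.
By Lemma~\ref{lem:free}, the unbounded hook cells are counted by $G(Z,a)$.

To count the bounded positive ones, apply Lemma~\ref{lem:free} to the restriction of the hook to $[2,n]$, and let $R$ be the cell on the first gap.
The free nodes and the other gaps contribute $T(Z,a)$.
The hook is bounded if and only if its first node is not free, that is, if and only if $x_1$ is at most $0$ or at most some spine value of $R$.
If the spine of $R$ has weight $a^pb^q$, these positions contribute
\[ \D(a^pb^q)=(b+t)\,a^p(1+b+\cdots+b^q)+(a+t)(a+\cdots+a^p) \ , \]
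the two terms corresponding to $x_1\leq0$ and $x_1>0$.
By Lemma~\ref{lem:hook}, the bounded positive hook cells are thus counted by $zT(Z,a)\,\D B$, where
\[ \D B=(b+t)\,\frac{bB(a,b)-B(a,1)}{b-1}+a(a+t)\,\frac{B(a,1)-B(1,1)}{a-1} \ . \]
The spine of a low cell is blue, so Proposition~\ref{prop:glue} gives
\[ B-B^0(b)=z\Lambda(b)\,T(Z,a)\,\D B+t\big(B-B^0(b)\big)G(Z,a) \ . \]
By \eqref{eq:E}, this reads
\begin{equation}\label{eq:B}
B(a,b)=B^0(b)+z\Lambda(b)\,E(Z,a)\,\D B \ .
\end{equation}

Let $\beta$ be the solution of the fixed-point equation $\beta=1+z\beta(\beta+t)\Lambda(\beta)E(Z,\psi(\beta))$, and put $\alpha=\psi(\beta)$.
The coefficients of $B$ are polynomials in $a$ and $b$, so we may substitute $(a,b)=(\alpha,\beta)$ in \eqref{eq:B}.
The factor in front of $\D B$ becomes $h(\beta)/\beta$, and $\alpha(\alpha+t)/(\alpha-1)=1/h(\beta)$. Hence
\[ B(\alpha,\beta)=B^0(\beta)+B(\alpha,\beta)-\frac{B(\alpha,1)}{\beta}+\frac{B(\alpha,1)-B(1,1)}{\beta} \ , \]
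that is, $B(1,1)=\beta B^0(\beta)$.

For the kind $y$, there is no variable $b$ and no comparison of $x_1$ with $0$. The same argument gives
\[ B(a)=B^0(a)+z\Lambda(a)\,E(Z,a)\,a(a+t)\,\frac{B(a)-B(1)}{a-1} \ . \]
Substituting for $a$ the solution of $\beta=1+z\beta(\beta+t)\Lambda(\beta)E(Z,\beta)$, we get $B(1)=B^0(\beta)$.
In all cases we conclude by Lemma~\ref{lem:Lambda}.
\end{proof}

\subsection{Elimination of the catalytic variable}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Lemmas~\ref{lem:free} and~\ref{lem:far}, and by the mirror symmetry, the generating function is $Z\,T(Z)$, with $Z=Z_{xy}$ for $\triangle^{\LA}$, with $Z=Z_x\circ Z_y$ for $\triangle^{\MX}$, and with $Z=Z_y\circ Z_x$ for $\triangle^{\SU}$.

The definition of $\psi$ says that $h(\psi(u))/\psi(u)=h(u)$.
In each line of Proposition~\ref{prop:kernel}, the last factor is a root of the equation of $\C_Z$, and the formula for the product of the roots identifies the other root.
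We obtain that $(\beta,\gamma)\in\C_z$, and that $\C_Z$ contains the point
\[ (\psi(\beta),\gamma) \ \text{ for the kind } x \ , \qquad (\beta,\psi(\gamma)) \ \text{ for the kind } y \ , \qquad (\psi(\beta),\psi(\gamma)) \ \text{ for the kind } xy \ . \]
Now rewrite \eqref{eq:curve} as
\[ \frac{h(u)h(e)}{zue}=1-\frac{\tau^2\,T(z)}{(u+t)(e+t)} \ . \]
The left-hand side is invariant under $(z,u)\mapsto(zu,\psi(u))$, and under $(z,e)\mapsto(ze,\psi(e))$.
It therefore takes the same value at our point of $\C_z$ and at our point of $\C_Z$.
Comparing right-hand sides, we see that $Z_x$ and $Z_y$ both satisfy \eqref{eq:A}, and that $Z_{xy}$ satisfies \eqref{eq:LA}.

It remains to prove uniqueness and algebraicity.
Put $A=z(1+p)$ in \eqref{eq:A}, subtract $T(z)$ and divide by $p$.
The resulting equation has linear part $p=\tau z$, so it has a unique solution without constant term.
In particular $Z_x=Z_y=A$.
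The equations \eqref{eq:LA} are symmetric in $\beta$ and $\gamma$.
Put $\beta+\gamma-2=z\sigma$ and $(\beta-1)(\gamma-1)=z^2\pi$, and divide both equations by $z^2$.
At $z=0$ they become
\[ \sigma^2-2\pi-\tau\sigma=0 \ , \qquad \pi-\tau\sigma+\tau^2=0 \ , \]
and the Jacobian determinant at $(\sigma,\pi)=(2\tau,\tau^2)$ is $\tau\neq0$.
So the solution is again unique.
In both cases it is algebraic, by the implicit function theorem for algebraic power series.
\end{proof}

\section{Length of the tensor product of $\Ainf$-morphisms}\label{sec:IV}

The component of arity $n$ of the tensor product of two $\Ainf$-morphisms has one term for each top-dimensional face of the diagonal of $\J_n$ \cite[Section 4.2]{LAM23}.
We determine the asymptotic behavior of this number $f_{n,n-1}$, and compare the three diagonals.

\subsection{Top-dimensional faces}

We replace $z$ by $z/t$ and let $t\to\infty$, keeping the same notation for the limits of $E$, $\psi$, $\beta$, $\gamma$, $A/z$ and $Z/z$.
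Then $Z=\sum f_{n,n-1}z^n$ and $\psi(u)=1/(2-u)$. Moreover $t(Q-1)$ and $t(T-1)$ tend respectively to
\[ \varphi(u)=\frac{(u-1)^2}{2-u} \qquad\text{and}\qquad \kappa(z)=\sum_{n\geq1}\frac{2}{n(n+1)}\binom{3n}{n-1}z^n \ . \]
By Lagrange inversion, $\kappa$ has the classical parametrization
\begin{equation}\label{eq:param}
z=s(1-s)^2 \ , \qquad \kappa(z)=\frac{s(1-2s)}{(1-s)^2} \ , \qquad \kappa'(z)=\frac{1}{(1-s)^4} \qquad (0\leq s\leq1/3) \ .
\end{equation}
Its radius of convergence is $4/27$, and $\kappa(4/27)=1/4$.

The series $E(z,u)$ has non-negative coefficients, its coefficient of $z^n$ has degree at most $n$ in $u$, and $E(z,1)=1+\kappa(z)$.
By \eqref{eq:E}, we have $E-1\geq zuE$ coefficientwise.
With $P=A/z$, and with $\eta$ denoting the series $\beta$ of the kind $y$, Proposition~\ref{prop:kernel} becomes
\begin{align}
P&=1+zP\,E(z,P)\,E(zP,\psi(P)) \ , \label{eq:kx}\\
\eta&=1+z\eta P\,\psi(P)\,E(zP,\eta) \ , & P&=E(z,\eta) \ , \label{eq:ky}\\
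\beta&=1+z\beta\gamma\,\psi(\gamma)\,E(z\beta\gamma,\psi(\beta)) \ , & \gamma&=E(z,\beta) \ . \label{eq:kxy}
\end{align}
We write $Z_{\LA}=z\beta\gamma$ and $Z_{\SU}=A\circ A$. Theorem~\ref{thm:count} gives
\begin{equation}\label{eq:top}
\kappa(A)-\kappa(z)=\varphi(P) \ , \qquad \kappa(Z_{\LA})-\kappa(z)=\varphi(\beta)+\varphi(\gamma) \ .
\end{equation}
The function $\xi(a)=\varphi(\exp a)$ is increasing and strictly convex on $[0,\log2)$.
The next estimate will show that the equations \eqref{eq:top} do not degenerate.

\begin{lemma}\label{lem:estimate}
Let $a,b\in[0,\log2)$ with $l=a+b>0$, let $\theta=\exp(-l)$, and let $0<Z\leq4/27$.
If $\xi(a)+\xi(b)=\kappa(Z)-\kappa(\theta Z)$, then $a\xi'(a)+b\xi'(b)>lZ\kappa'(Z)$.
\end{lemma}

\begin{proof}
We have $2+a\leq 2a/(1-\exp(-a))\leq2+a+a^2/6$, and therefore
\[ \frac{a\xi'(a)}{\xi(a)}=\frac{2a}{1-\exp(-a)}+\frac{a\exp a}{2-\exp a}\geq c(a):=2+2a+2a^2+3a^3 \ . \]
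As $c$ and $\xi$ are increasing and $c$ is convex, $a\xi'(a)+b\xi'(b)\geq c(l/2)(\xi(a)+\xi(b))$.

The ratio $(\kappa(Z)-\kappa(\theta Z))/((1-\theta)Z\kappa'(Z))$ is the average of the numbers $(1+\theta+\cdots+\theta^{n-1})/n$, weighted by the terms of $Z\kappa'(Z)$.
These numbers decrease with $n$ and increase with $\theta$.
The ratio is thus at least its value $r(\theta)$ at $Z=4/27$, and $r$ is increasing.
So it suffices to prove that $2r(\theta)\chi(l)>1$, where
\[ \chi(l)=\frac{c(l/2)}{2+l+l^2/6}=1+\frac{l^2/3+3l^3/8}{2+l+l^2/6} \]
is increasing.
Taking $s=1/7$ in \eqref{eq:param} gives $2r(243/343)=686/675$, which settles the case $\theta\geq243/343$.

Otherwise $l>0.344$ and $\chi(l)>1.023$.
The hypothesis implies $2\xi(l/2)\leq1/4-\kappa(4\theta/27)$.
Both sides vanish at $l=0$, the left one is convex in $l$, and the right one is concave.
At the value $\theta_0=0.6713\ldots$ given by $s=0.132$, they equal $0.1247\ldots$ and $0.1210\ldots$, so the inequality fails there.
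Hence $\theta>\theta_0$ and $2r(\theta)>2r(\theta_0)>0.982$.
We conclude since $0.982\cdot1.023>1$.
\end{proof}

\subsection{Comparison of the three tensor products}

\begin{theorem}\label{thm:length}
For each operadic diagonal, there is a constant $c>0$ such that
\[ f_{n,n-1}\sim c\,\mu^n\,n^{-5/2} \ , \]
where $\mu>0$ is determined by $Z(1/\mu)=4/27$.
Moreover, $\mu_{\MX}=\mu_{\SU}<\mu_{\LA}$.
\end{theorem}

\begin{proof}
In the first two steps, $Z$ denotes either $A$ or $Z_{\LA}$, and $\rho$ is its radius of convergence.
Equations \eqref{eq:kx}--\eqref{eq:kxy} involve only series with non-negative coefficients, so they hold in $[0,\infty]$ for all $z>0$.
They show that $\kappa(Z(z))$ is finite for $z<\rho$. Hence $Z(\rho)\leq4/27$.
They also show that $P<2$, respectively $\beta,\gamma<2$, on $(0,\rho]$.

\emph{Step 1: non-degeneracy.}
We regard the relevant equation in \eqref{eq:top} as an equation in $Z$, at $z=\rho$. We claim that its right-hand side has a larger derivative than its left-hand side.
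For $A$, this is Lemma~\ref{lem:estimate} with $a=\log P$ and $b=0$.

For $Z_{\LA}$, put $a=\log\beta$ and $b=\log\gamma$.
Since $\gamma-1\geq Z$, we have $z\beta\leq Z/(1+Z)\leq4/31$ on $(0,\rho]$.
So $E$ is analytic at $(z,\beta)$, and the relation $Z=z\beta E(z,\beta)$ makes $\beta$ and $\gamma$ analytic functions of $(z,Z)$.
Taking $s=2/9$ in \eqref{eq:param} gives $\kappa'(z\beta)<2.8$. At fixed $z$, we then have
\[ m:=\frac{db}{da}=\frac{\beta\,\partial_uE(z,\beta)}{\gamma}\leq\frac{z\beta\,\kappa'(z\beta)}{\gamma}\leq2.8\,\frac{\gamma-1}{\gamma}\leq2.8\,b \ . \]
As $\varphi(\beta)\leq1/4$, we have $\beta<7/5$ and $a<0.34$. Therefore $0<m\leq b/a$.

Next, $a>b$.
Indeed $\beta-\gamma=z^2+O(z^3)$, so it is enough to exclude $\beta=\gamma$ on $(0,\rho]$.
The graph of $E(z,\cdot)$ has positive slope and lies on the symmetric curve $(u-1)(e-1)=zue(u+e-2-\kappa(z))$, the limit of \eqref{eq:curve}.
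At a point of this graph where $u=e$, the two partial derivatives of the equation are equal, so they vanish.
Then $\gamma$ is a double root, and $\gamma^2=(\beta-1)/(z\beta)$.
This contradicts \eqref{eq:kxy}, because $\psi(\gamma)>\gamma$.

The claim now follows from Lemma~\ref{lem:estimate}:
\[ Z\,\frac{d}{dZ}\big(\xi(a)+\xi(b)\big)=\frac{\xi'(a)+m\,\xi'(b)}{1+m}\geq\frac{a\xi'(a)+b\xi'(b)}{a+b}>Z\kappa'(Z) \ . \]

\emph{Step 2: the dominant singularity.}
If $Z(\rho)<4/27$, then Step~1 and the implicit function theorem make $Z$ analytic at $\rho$, contradicting Pringsheim's theorem.
So $Z(\rho)=4/27$.
By \eqref{eq:param}, $\kappa(Z)$ is analytic in $\zeta^{1/2}$, where $\zeta=4/27-Z$, and its first non-integral term is a non-zero multiple of $\zeta^{3/2}$.
Step~1 and the inequality $Z'\geq1$ then give
\[ \zeta=c_1(\rho-z)+c_2(\rho-z)^{3/2}+\cdots \qquad\text{with } c_1c_2\neq0 \ . \]
There is no other singularity of modulus $\rho$.
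To see this, write \eqref{eq:kx} or \eqref{eq:kxy} as $p=\Psi(z,p)$, where $p=P-1$ or $p=\beta-1$, and $\Psi$ has non-negative coefficients.
Differentiating along $(0,\rho)$ shows that $\partial_p\Psi(\rho,p(\rho))\leq1$.
If $|z|=\rho$ and $z\neq\rho$, then $|p(z)|<p(\rho)$, so $\Psi$ is analytic at $(z,p(z))$ and $|\partial_p\Psi|<1$ there. The implicit function theorem applies.

The transfer theorem \cite[Chapter VI]{FlS09} now gives the estimate for $Z_{\LA}$.
The series $A\circ A$ has a single dominant singularity, of the same nature, at the point $\rho_{\SU}$ where $A$ equals its own radius of convergence.
This gives the estimate for $Z_{\SU}$, and $Z_{\SU}(\rho_{\SU})=4/27$.

\emph{Step 3: comparison.}
Suppose that $\mu_{\LA}\leq\mu_{\SU}$, so that $Z_{\LA}(\rho_{\SU})\leq Z_{\SU}(\rho_{\SU})$.
By Table~\ref{table}, $Z_{\LA}-Z_{\SU}=2z^6+O(z^7)$. The two series thus take a common value $Z$ at some $z\in(0,\rho_{\SU}]$.
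Put $P=P(z)$ and $\widetilde P=P(A(z))$. By \eqref{eq:top},
\[ \beta\gamma=Z/z=P\widetilde P \ , \qquad \varphi(\beta)+\varphi(\gamma)=\kappa(Z)-\kappa(z)=\varphi(P)+\varphi(\widetilde P) \ . \]
Since $\xi$ is strictly convex, this forces $\{\beta,\gamma\}=\{P,\widetilde P\}$.
Note that $Z>zP$.
If $\beta=P$, the right-hand side of \eqref{eq:kxy} exceeds that of \eqref{eq:kx}, which is absurd.
If $\gamma=P$, then $\beta=\eta$, and the right-hand side of \eqref{eq:kxy} exceeds that of \eqref{eq:ky}, which is again absurd.
\end{proof}

\begin{remark}
Solving the equations numerically at $Z=4/27$ gives $\mu_{\SU}\approx9.846$ and $\mu_{\LA}\approx9.875$. The proof does not use these values.
For the tensor product of $\Ainf$-algebras, the growth rate is $27/4$.
\end{remark}

\subsection{About non-geometric diagonals}\label{ss:problem}

Theorem~\ref{thm:length} compares the three diagonals in large arity, and Table~\ref{table} does so up to arity $7$.
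We have not proved the inequality in the remaining arities.
Furthermore, the operadic bimodule encoding $\Ainf$-morphisms has many diagonals which do not come from orientation vectors, and our methods give no lower bound on their length.

\begin{problem}
Does every universal tensor product of $\Ainf$-morphisms have, in each arity, at least as many terms as the ones induced by $\triangle^{\MX}$ and $\triangle^{\SU}$?
\end{problem}

\end{document}
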